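\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\Veff}{V_{\mathrm{eff}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
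\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{CLT for $\beta$-ensembles with Freud weights:\\ all exponents and rough test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the central limit theorem for linear statistics of the $\beta$-ensemble with potential $|x|^p$, for every $p>0$ and every $\beta>0$. Dworaczek Guera, Memin and Pain obtained it for $p\ge2$ and $\cC^3$ test functions. Our range includes the weakly confined case $p<1$, where the equilibrium density is unbounded. The test function needs only one derivative, in $L\log^{1/2}L$. For $\beta\le2$, the centered statistic is asymptotically Gaussian for every $f\in H^{1/2}(\R)$, which is the optimal regularity.

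We also show that singularities of a one-cut potential do not affect the centered fluctuations, whatever their type, if they lie in a closed set of zero capacity. Along the way we obtain an optimal local law for all Freud weights.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}

For $\beta>0$ and a potential $V\colon\R\to\R$, the $\beta$-ensemble is the probability measure
\begin{equation}
\dd\P(\lambda)\coloneqq\frac1{Z_N}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,e^{-\frac{\beta N}2\sum_iV(\lambda_i)}\dd\lambda_1\cdots\dd\lambda_N .
\end{equation}
Our main example is the \emph{Freud potential}
\begin{equation}\label{eq:freud}
V(x)=c_p|x|^p,\qquad c_p\coloneqq\frac{\Gamma(\frac p2)\Gamma(\frac12)}{\Gamma(\frac{p+1}2)},\qquad p>0 .
\end{equation}
The empirical measure $\mu_N\coloneqq\frac1N\sum_i\delta_{\lambda_i}$ converges to the equilibrium measure $\mu_V$. For \eqref{eq:freud} this is the Ullman distribution on $[-1,1]$, see \cite[Section IV.5]{ST}, with density
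\begin{equation}\label{eq:ullman}
\rho(x)=\frac p\pi\int_{|x|}^1\frac{t^{p-1}}{\sqrt{t^2-x^2}}\dd t .
\end{equation}
We study the fluctuations $L_N\coloneqq N(\mu_N-\mu_V)$. Dworaczek Guera, Memin and Pain \cite[Theorem 1.1]{DMP} proved that $L_N(f)$ is asymptotically Gaussian when $p\ge2$ and $f\in\cC^3(\R)$ grows at most exponentially. For $p<2$, the second derivative of $V$ is unbounded. For $p<1$, the potential has a cusp, it is no longer convex, and $\rho$ diverges like $|x|^{p-1}$. Our aim is to cover all $p>0$, with as little regularity on $f$ as we can.

\subsection{Main results}

\subsubsection{About Freud weights}

We call a measurable $f\colon\R\to\R$ \emph{admissible} if $|f|\le Ce^{C|V|}$ for some $C$ and if, for some $L>1$, it is absolutely continuous on $J=[-L,L]$ with
\begin{equation}\label{eq:adm}
\int_J|f'|\sqrt{\log(2+|f'|)}\dd x<\infty .
\end{equation}
For instance, $|x|^a$ is admissible for every $a>0$. If $g(\cos\theta)=\sum_{k\ge0}g_k\cos k\theta$ belongs to $L^2(0,\pi)$, we define its conjugate function by
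\[
\widetilde g(\cos\theta)\coloneqq\frac1\pi\sum_{k\ge1}g_k\sin k\theta\quad(0<\theta<\pi),\qquad \widetilde g\coloneqq0\ \text{ outside }(-1,1).
\]

\begin{theorem}[CLT]\label{thm:clt}
Let $V$ be the Freud potential, with $p>0$, and let $\beta>0$. The function $\widetilde{\log\rho}$ is bounded. For every admissible $f$, the statistic $L_N(f)$ converges in law, and with all its moments, to the Gaussian distribution with mean and variance
\begin{align}
m_V(f)&\coloneqq\Big(\frac12-\frac1\beta\Big)\int_{-1}^1f'(x)\,\widetilde{\log\rho}(x)\dd x,\\
\sigma^2(f)&\coloneqq\frac1{2\beta\pi^2}\iint_{[-1,1]^2}\Big(\frac{f(x)-f(y)}{x-y}\Big)^2\frac{1-xy}{\sqrt{1-x^2}\sqrt{1-y^2}}\dd x\dd y .\label{eq:sigma}
\end{align}
\end{theorem}

\begin{theorem}[CLT under optimal regularity]\label{thm:half}
Let $V$ be the Freud potential, with $p>0$, and let $0<\beta\le2$. For every $f\in H^{1/2}(\R)$, the variable $L_N(f)-\E L_N(f)$ converges in law to the centered Gaussian distribution with variance $\sigma^2(f)$, and $\Var L_N(f)\to\sigma^2(f)$.
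\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item The last fraction in \eqref{eq:sigma} is at least $1$. Hence every $f$ with $\sigma(f)<\infty$ agrees on $[-1,1]$ with an element of $H^{1/2}(\R)$, and the regularity in Theorem \ref{thm:half} cannot be lowered.
\item No weaker Orlicz condition on $f'$ can replace \eqref{eq:adm}. Let $\Upsilon(t)=o(t\sqrt{\log t})$, and take $f'=\sum_k|I_k|^{-1}(\log1/|I_k|)^{-1/2}\mathbf 1_{I_k}$ with disjoint intervals $I_k\subset[-\frac12,\frac12]$. If the $I_k$ shrink fast enough, then $\Upsilon(f')$ is locally integrable. But $\sigma^2$ is superadditive on nondecreasing functions and each term contributes at least a constant, so $\sigma(f)=\infty$.
\item For $p<1$, the singularity $(p-1)\log|x|$ of $\log\rho$ makes $\widetilde{\log\rho}$ jump at $0$. The mean then contains the atom $(1-p)(\frac12-\frac1\beta)f(0)$.
\item The prefactor in \eqref{eq:sigma} is printed as $1/(\beta\pi^2)$ in \cite{DMP}. The factor $\frac12$ can be checked on $p=2$ and $f(x)=x$, where $L_N(f)$ has variance exactly $1/(2\beta)$.
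\item For $\beta>2$, Theorem \ref{thm:clt} covers $H^1(\R)$, but we do not determine the optimal Sobolev class.
\end{itemize}
\end{remark}

Let $s_N(z)\coloneqq\int\frac{\dd\mu_N(\lambda)}{\lambda-z}$ and $s_V(z)\coloneqq\int\frac{\dd\mu_V(\lambda)}{\lambda-z}$. The next result extends the local law of \cite{DMP} from $p\ge2$ to $p>0$, and replaces its numerator $(Cq^{64})^q$ by a sub-Gaussian one.

\begin{theorem}[Optimal local law]\label{thm:ll}
Let $V$ be the Freud potential, with $p>0$, and let $\beta>0$. There is $C>0$ such that, for all $N,q\ge1$, $x\in\R$ and $y>0$,
\[
\E\big[|s_N(x+\ii y)-s_V(x+\ii y)|^q\big]\le\frac{(Cq)^{q/2}}{(Ny)^q}.
\]
\end{theorem}

\subsubsection{About general singular potentials}

The centered part of Theorem \ref{thm:clt} does not depend on the form of the singularity. Consider the following assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item $V$ is continuous, $V(x)/\log|x|\to\infty$ as $|x|\to\infty$, and $\supp\mu_V=[-1,1]$. For some constant $C_V$, the function $\Veff(x)\coloneqq\frac12V(x)-\int\log|x-t|\dd\mu_V(t)-C_V$ vanishes on $[-1,1]$ and is positive elsewhere.
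\item There are $\tau\in(1,\infty)$ and a closed set $Z\supset\{\pm1\}$ of zero logarithmic capacity such that, on $\Omega\coloneqq[-1,1]\setminus Z$, the measure $\mu_V$ has a continuous positive density $\rho\in W^{1,\tau}_{\rm loc}(\Omega)$.
\end{enumerate}
The set $Z$ may be uncountable, and (H2) does not restrict the way $\rho$ vanishes, oscillates or diverges near it.

\begin{theorem}[Removable singularities]\label{thm:general}
Assume (H1) and (H2), and let $\beta>0$. For every admissible $f$, the variable $L_N(f)-\E L_N(f)$ converges in law, and with all its moments, to the centered Gaussian distribution with variance $\sigma^2(f)$.
\end{theorem}

\subsection{Connection with the literature}

\paragraph{Regularity of the potential.}
Johansson \cite{Joh} proved the CLT for polynomial potentials using loop equations. Analytic potentials are treated in \cite{BG}, and potentials with several derivatives in \cite{BLS,LLW,AHMP}. The question of minimal assumptions on $V$ is raised in \cite{BGG}. For Freud weights, the case $p>3$, $f(x)=x^2$ is due to Dadoun, Fradelizi, Gu\'edon and Zitt \cite{DFGZ}. The closest work to ours is \cite{DMP}. In the determinantal case $\beta=2$, a centered CLT for $\cC^1$ test functions follows from \cite{BD} and the solution of Freud's conjecture \cite{LMS}. In that case the local statistics at the origin are known to change when $p<1$ \cite{CKM}. By Theorem \ref{thm:clt}, this transition leaves the global variance unchanged.

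\paragraph{Regularity of the test function.}
Johansson \cite[Remark 2.5]{Joh} conjectured that a finite limiting variance is enough for the CLT. The class $H^{1/2+\varepsilon}$ was reached by Landon and Sosoe \cite{LS} for Wigner matrices, and by Zhang \cite{Zha} for the Gaussian $\beta$-ensemble with $\beta\le2$. Another version of \cite{Zha} states this regularity for all $\beta$, for functions supported in the bulk. For the circular ensemble, $H^{1/2}$ suffices when $\beta\le2$ \cite{Gor}, whereas it does not guarantee a bounded variance when $\beta=4$ \cite{Lam}. Theorem \ref{thm:half} reaches $H^{1/2}$ for all Freud weights, with no condition on the support of $f$.

\paragraph{Correlation inequalities.}
It is known that the ordered log-gas satisfies the FKG inequality; see \cite[Section 2.3]{Gap} for a recent use. For $\beta\le2$ we also need an Efron--Stein inequality. It is the continuous form of a spectral gap theorem for log-concave polynomials \cite{ALOV}, see also \cite{BH}. The idea of applying that theory to rough linear statistics appears in \cite{Zha}.

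\subsection{Definitions and strategy}

We write
\[
S(f)\coloneqq\sum_if(\lambda_i),\qquad\cN(x)\coloneqq\#\{i:\lambda_i>x\},\qquad h(x)\coloneqq\E\cN(x)-N\mu_V((x,\infty)),
\]
so that $\E L_N(f)=\int f'h$. Let $\cH g(x)\coloneqq\mathrm{p.v.}\int\frac{g(t)}{t-x}\dd t$ and $\D g(x,t)\coloneqq\frac{g(x)-g(t)}{x-t}$. We use two classical identities for Chebyshev series, the second one for smooth $g$:
\begin{equation}\label{eq:cheb}
\cH\widetilde g=g_0-g\ \text{ on }(-1,1),\qquad\sigma^2(g)=\frac1{2\beta}\sum_kkg_k^2=\frac1\beta\int g'\widetilde g .
\end{equation}

\paragraph{The equilibrium measure.}
Let $V$ be the Freud potential. The substitution $t^2=u^2+(1-u^2)x^2$ in \eqref{eq:ullman} gives
\[
\rho(x)=\frac1\pi r(|x|)\sqrt{1-x^2},\qquad r(z)\coloneqq p\int_0^1\big(u^2+(1-u^2)z^2\big)^{\frac p2-1}\dd u\quad(\re z>0).
\]
Put $V(z)\coloneqq c_pz^p$ and $b(z)\coloneqq\sqrt{z-1}\sqrt{z+1}$. In the first quadrant,
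\begin{equation}\label{eq:sV}
s_V(z)=-\tfrac12V'(z)+r(z)b(z),
\end{equation}
because both sides are holomorphic and have the same boundary values on $(0,1)$. In particular $\Veff'=rb>0$ on $(1,\infty)$, so (H1) and (H2) hold with $Z=\{0,\pm1\}$. For $0<x\le3$,
\begin{equation}\label{eq:r}
r(x)\asymp x^{p-1}\ \text{ if }p<1,\qquad r(x)\asymp\log(4/x)\ \text{ if }p=1,\qquad r(x)\asymp1\ \text{ if }p>1 .
\end{equation}
In all cases $1+x^{p-1}\le Cr(x)$. The number $u^2+(1-u^2)z^2$ is a convex combination of $1$ and $z^2$. Therefore $|r(z)|\le C_\theta r(|z|)$ when $|\arg z|\le\theta<\pi/2$, and Cauchy's estimates give $|r^{(j)}(z)|\le C_{\theta,j}r(|z|)/|z|^j$. For the same reason, if $|\arg z|$ is small enough,
\begin{equation}\label{eq:rsector}
|r(z)|\asymp r(|z|),\qquad|\arg r(z)|\le|p-2|\,|\arg z| .
\end{equation}

\paragraph{Loop equations.}
For a smooth function $\psi$ and an observable $G$, integration by parts gives
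\begin{equation}\label{eq:ibp}
\E[\cS_\psi G]=-\E\sum_i\psi(\lambda_i)\partial_iG,\qquad
\cS_\psi\coloneqq\frac\beta2\sum_{i\ne j}\D\psi(\lambda_i,\lambda_j)+S(\psi')-\frac{\beta N}2S(\psi V').
\end{equation}
Under (H1) and (H2), we have $V'=-2\cH\mu_V$ on $\Omega$, and this function is continuous there. For $\psi\in\cC_c^\infty(\Omega)$ it follows that $\iint\D\psi\dd\mu_V^{\otimes2}=\int\psi V'\dd\mu_V$, and that the master operator of \cite{BG,BLS,DMP} is
\[
\Xi\psi\coloneqq-\tfrac12\psi V'+\int\D\psi(\cdot,t)\dd\mu_V(t)=\cH[\psi\rho]\in W^{1,\tau}(\R).
\]
Expanding around $\mu_V$, we get
\begin{equation}\label{eq:loop}
\cS_\psi=\beta NL_N(\Xi\psi)+\frac\beta2A_N(\psi)+\Big(1-\frac\beta2\Big)S(\psi'),\qquad A_N(\psi)\coloneqq\iint\D\psi\dd L_N^{\otimes2}.
\end{equation}

\paragraph{Strategy.}
The usual proof solves $\Xi\psi=f$ up to a constant and moves the particles by $\psi/N$. For $p<1$, the solution generally behaves like $|x|^{1-p}$ at the origin, so it is not Lipschitz. We work instead with the change of $\E\cN(x)$ under an exponential tilt. The FKG inequality shows that this response is bounded, for any potential. Loop equations supported in $\Omega$ then determine its limit, because sets of zero capacity are removable for bounded harmonic functions.

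For the mean, we prove that $h$ is bounded, by a maximum principle in a wedge with vertex at the origin. For Theorem \ref{thm:half}, the Efron--Stein inequality controls both the anisotropy $A_N$ and the oscillations of $f$ below the microscopic scale.

\subsection{Organization of the paper}

Section \ref{sec:cov} contains the covariance bound. Theorem \ref{thm:general} is proved in Section \ref{sec:centered}, Theorems \ref{thm:clt} and \ref{thm:ll} in Section \ref{sec:mean}, and Theorem \ref{thm:half} in Section \ref{sec:half}.

\subsection{Notation}

The constants $c,C>0$ may depend on $\beta$, $V$ and on functions that have been fixed, but never on $N$. We write $A\asymp A'$ when $cA\le A'\le CA$. The upper half-plane is $\HH$, its points are $z=x+\ii y$, and $\dd^2z=\dd x\dd y$. We fix an even $\chi\in\cC_c^\infty(\R)$ with $\mathbf 1_{[-1/2,1/2]}\le\chi\le\mathbf 1_{[-1,1]}$.

\section{A covariance bound for arbitrary weights}\label{sec:cov}

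In this section, the particles have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_iw(\lambda_i)$, where $w\ge0$ is any measurable weight for which this can be normalized. For $z\in\HH$, let $\cA_z$ be the set of Lipschitz functions $f\colon\R\to\R$ such that
\[
|f'(\lambda)|\le\frac{2y}{|\lambda-z|^2}\quad\text{and}\quad f(+\infty)=f(-\infty).
\]
We use the FKG inequality in the form given in \cite{KR}. If a probability density $P$ on $\R^N$ satisfies $P(\theta\vee\theta')P(\theta\wedge\theta')\ge P(\theta)P(\theta')$, then any two square-integrable, coordinatewise nondecreasing functions have nonnegative covariance. The condition is stable under products. It holds for functions of one coordinate and for log-concave functions of $\theta_j-\theta_i$.

\begin{proposition}\label{prop:cov}
There is $C$, depending only on $\beta$, such that for all $N$, $w$, $z\in\HH$, $f\in\cA_z$ and $t\in\R$,
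\begin{equation}\label{eq:cov}
|\Cov(\cN(t),S(f))|\le C\qquad\text{and}\qquad\log\E\,e^{t(S(f)-\E S(f))}\le Ct^2 .
\end{equation}
\end{proposition}

\begin{proof}
Set $\lambda=x+y\tan(\theta/2)$. Then $f$ becomes a $1$-Lipschitz, $2\pi$-periodic function of $\theta$. On $\mathcal X_0\coloneqq\{-\pi<\theta_1<\dots<\theta_N\le\pi\}$, the ordered angles have density proportional to
\[
P(\theta)\coloneqq\prod_{i<j}\sin^\beta\Big(\frac{\theta_j-\theta_i}2\Big)\mathbf 1_{0<\theta_j-\theta_i<2\pi}\prod_iW(\theta_i),
\]
for some $2\pi$-periodic $W\ge0$. We regard $P$ as a function on $\mathcal X\coloneqq\{\theta_1<\dots<\theta_N<\theta_1+2\pi\}$. It is invariant under $T\theta\coloneqq(\theta_2,\dots,\theta_N,\theta_1+2\pi)$, and $\mathcal X_0$ is a fundamental domain for $T$.

Let $\Sigma\coloneqq\sum_i\theta_i$. For $a\in\R$, let $Q_a$ be the probability measure on $\mathcal X$ with density $P(\theta)e^{-\beta(\Sigma-a)^2/8}/\mathcal Z(a)$. Since $\Sigma\circ T=\Sigma+2\pi$, the constant $\mathcal Z(a)$ is finite and $2\pi$-periodic, and $T$ maps $Q_a$ to $Q_{a+2\pi}$. The integral $\int_0^{2\pi}\sum_{k\in\mathbb Z}e^{-\beta(\Sigma+2\pi k-a)^2/8}\dd a$ does not depend on $\Sigma$. So, on $T$-invariant observables, the original law is the mixture of the $Q_a$, $a\in[0,2\pi]$, with weights proportional to $\mathcal Z(a)$.

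Each $Q_a$ satisfies the FKG condition. Indeed, $-\Sigma^2=\sum_{i<j}(\theta_j-\theta_i)^2-N\sum_i\theta_i^2$, and $u\mapsto\log\sin(u/2)+u^2/8$ is concave on $(0,2\pi)$.

The function $H_s\coloneqq\sum_i\lceil(\theta_i-s)/2\pi\rceil$ is nondecreasing, and $H_s\circ T=H_s+1$. Moreover $\cN(t)=H_s-H_\pi$ when $t=x+y\tan(s/2)$ with $|s|<\pi$. By FKG, $a\mapsto Q_a[H_s]$ is nondecreasing, and it increases by exactly $1$ over a period. Hence $Q_a[\cN(t)]$ varies by at most $2$ with $a$. Since
\begin{equation}\label{eq:SN}
S(f)=Nf(-\infty)+\int f'(t)\cN(t)\dd t\quad\text{and}\quad\int|f'|\le2\pi,
\end{equation}
the quantity $Q_a[S(f)]$ varies by at most $4\pi$. By the law of total covariance, it remains to bound $\Cov_{Q_a}(H_s,S(f))$.

Let $Y\coloneqq\frac{\pi\beta}2(\Sigma-a)$. Then $e^{\pm Y}\dd Q_a=e^{\beta\pi^2/2}\dd Q_{a\pm2\pi}$, so $\Cov_{Q_a}(H_s,e^{\pm Y})=\pm e^{\beta\pi^2/2}$. The functions $\Sigma\pm S(f)$ and $\sinh Y-Y$ are nondecreasing. Therefore
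\[
|\Cov_{Q_a}(H_s,S(f))|\le\Cov_{Q_a}(H_s,\Sigma)\le\frac2{\pi\beta}\Cov_{Q_a}(H_s,\sinh Y)=\frac2{\pi\beta}e^{\beta\pi^2/2}.
\]
This proves the first bound. By \eqref{eq:SN}, it gives $\Var S(f)\le C$ for every weight. Applied to the weights $we^{tf}$, this bounds the second derivative of the logarithmic Laplace transform, and the second bound follows.
\end{proof}

Fix $J=[-L,L]$. Let $\|f\|_*$ be the supremum of $(\Var S(f))^{1/2}$ over all $N$ and all weights supported in $J$. Write $K(x,t)\coloneqq\Cov(\cN(x),\cN(t))$.

\begin{corollary}\label{cor:bmo}
There is $C$, depending only on $\beta$ and $L$, such that for every weight supported in $J$, every $x$ and every measurable $A\subset J$,
\begin{equation}\label{eq:K}
\int_A|K(x,t)|\dd t\le C|A|\log\frac{C}{|A|}.
\end{equation}
If $f$ satisfies \eqref{eq:adm}, then $\|f\|_*<\infty$, and there are polynomials $f_n$ such that $f_n\to f$ uniformly on $J$ and $\|f-f_n\|_*\to0$.
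\end{corollary}

\begin{proof}
Let $I$ be an interval with center $x_0$. If $g$ is supported in $I$, with $|g|\le1/|I|$ and $\int g=0$, then its primitive belongs to $\cA_{x_0+\ii|I|/2}$. So $|\int gK(x,\cdot)|\le C$, which means that $K(x,\cdot)$ is bounded in $\mathrm{BMO}(\R)$. It vanishes outside $J$, so the John--Nirenberg inequality \cite[Chapter IV]{Ste} gives $\int_Je^{c|K(x,t)|}\dd t\le C$. Jensen's inequality yields \eqref{eq:K}.

We have $\Var S(g)=\iint g'(x)g'(t)K(x,t)\dd x\dd t$. Schur's test thus gives $\|g\|_*\le C\|g'\|_{L^2(J)}$. For $k\ge1$, let $A_k\coloneqq\{x\in J:2^{k-1}<|f'(x)|\le2^k\}$, and let $F_k$ be a primitive of $f'\mathbf 1_{A_k}$. By \eqref{eq:K}, considering separately the cases $|A_k|\le4^{-k}$ and $|A_k|>4^{-k}$,
\[
\|F_k\|_*\le C2^k|A_k|\sqrt{\log(C/|A_k|)}\le C\sqrt k\,\big(2^{-k}+2^k|A_k|\big).
\]
This is summable by \eqref{eq:adm}. It now suffices to truncate $f'$ and to approximate the truncation by polynomials in $L^2(J)$.
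\end{proof}

\section{Central limit theorem for centered statistics}\label{sec:centered}

In this section we assume (H1) and (H2).

\subsection{A priori bounds}

By \cite[Theorem 2.6.1]{AGZ}, $\mu_N\to\mu_V$ weakly in probability. Since $\mu_V$ has no atom,
\begin{equation}\label{eq:lln}
\|h\|_\infty=o(N).
\end{equation}
To control outliers, we use the argument behind the restricted range inequalities for weighted polynomials \cite[Chapter III]{ST}. For $|x|>1$, the harmonic measure of $\C\setminus[-1,1]$ seen from $x$ is
\[
\dd\omega_x(t)=\frac{\sqrt{x^2-1}}{\pi|x-t|\sqrt{1-t^2}}\dd t,\qquad|t|<1 .
\]

\begin{lemma}\label{lem:out}
Let $g\colon\R\to[-\infty,\infty)$ be measurable, bounded above, and bounded on $[-1,1]$. Let $\varrho_N$ be the one-point density, of total mass $N$, for the weight $e^{-\beta NV/2+g}$. For $|x|>1$,
\begin{equation}\label{eq:harm}
\log\varrho_N(x)\le-\beta N\Veff(x)+g(x)+\int(\log\varrho_N-g)\dd\omega_x .
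\end{equation}
For each $\delta>0$, there are $c,C$ such that $\varrho_N(x)\le Ce^{-cN(1+|V(x)|)}$ when $|x|\ge1+\delta$.
\end{lemma}

\begin{proof}
Write $\varrho_N=e^{-\beta NV/2+g}\Pi$, where $\Pi(z)$ is an integral of $\prod_{j\ge2}|z-\lambda_j|^\beta$ against a positive measure. The function $\log\Pi$ is continuous and subharmonic, and it is at most $\beta(N-1)\log|z|+O(1)$ at infinity. The potential $U(z)\coloneqq\int\log|z-t|\dd\mu_V(t)$ is continuous on $[-1,1]$, hence on $\C$ \cite[Theorem 3.1.3]{Ran}. So $\log\Pi-\beta NU$ is continuous, bounded above, and subharmonic off $[-1,1]$. Its value at $x$ is at most its $\omega_x$-average, which is \eqref{eq:harm}.

For $|x|\ge1+\delta$, Jensen's inequality gives $\int\log\varrho_N\dd\omega_x\le\log N+\int\log\frac{\dd\omega_x}{\dd t}\dd\omega_x\le\log N+C$. On this set we also have $\Veff\ge c(1+|V|)$, and the second claim follows.
\end{proof}

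\subsection{A uniqueness lemma}

\begin{lemma}\label{lem:unique}
Let $v\in L^\infty(\R)$ be real and vanish outside $[-1,1]$. If $\int v\,(\Xi\psi)'=0$ for all $\psi\in\cC_c^\infty(\Omega)$, then $v=0$.
\end{lemma}

\begin{proof}
The Hilbert transform is antisymmetric, and $\cH v\in L^s$ for all $1<s<\infty$. So the assumption reads $\int(\psi\rho)'\,\cH v=0$. By density, this holds for all $\psi\in W^{1,\tau}$ with compact support in $\Omega$. Taking $\psi=\varphi/\rho$ with $\varphi\in\cC_c^\infty(\Omega)$, we see that $\cH v$ is constant on each component of $\Omega$.

Let $G(z)\coloneqq\int\frac{v(t)}{t-z}\dd t$ on $\HH$. Its real and imaginary parts are the Poisson integrals of $\cH v$ and $\pi v$. By Schwarz reflection, $G$ extends holomorphically across each component of $\Omega$, with $\im G(\bar z)=\im G(z)$. Thus $\im G(x+\ii|y|)$ extends to a bounded harmonic function on $(\C\setminus\R)\cup\Omega$.

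Closed sets of zero capacity are removable for bounded harmonic functions \cite[Corollary 3.6.2]{Ran}, so this function extends to $(\C\setminus\R)\cup(-1,1)$. It tends to $0$ at every real point with $|x|>1$. The maximum principle for bounded functions allows finitely many exceptional boundary points \cite[Theorem 3.6.9]{Ran}. Hence $\im G=0$ and $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $J$ be as in \eqref{eq:adm}. For $g$ bounded on $J$, denote by $\E_g$ the expectation for the weight $e^{-\beta NV/2+g}\mathbf 1_J$, and by $K_g$ the corresponding kernel $K$. By Lemma \ref{lem:out}, the $\P$-probability that some particle lies outside $J$ is at most $Ce^{-cN}$. The same lemma gives $\E|S(f)|^k\le C_kN^k$ for each $k$ and large $N$. By the Cauchy--Schwarz inequality, it is therefore enough to prove the theorem under $\E_0$. We show that
\begin{equation}\label{eq:laplace}
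\Lambda_N(f)\coloneqq\log\E_0\,e^{S(f)-\E_0S(f)}\longrightarrow\tfrac12\sigma^2(f).
\end{equation}
Applied to all real multiples of $f$, this gives convergence in law and of the moments.

\textbf{Polynomials.} Let $g$ be a polynomial and $u_N(x)\coloneqq\E_g\cN(x)-\E_0\cN(x)$. Since
\[
u_N(x)=\int_0^1\!\!\int_Jg'(t)K_{sg}(x,t)\dd t\dd s,
\]
the bound \eqref{eq:K} gives $\|u_N\|_\infty\le C$. Let $\psi\in\cC_c^\infty(\Omega)$. By \eqref{eq:ibp} and \eqref{eq:loop},
\begin{equation}\label{eq:tilted}
\E_gL_N(\Xi\psi)=\Big(\frac12-\frac1\beta\Big)\E_g\mu_N(\psi')-\frac1\beta\E_g\mu_N(\psi g')-\frac1{2N}\E_gA_N(\psi).
\end{equation}
Let $h_g$ be defined like $h$, with $\E_g$ in place of $\E$. Two integrations by parts give
\begin{equation}\label{eq:EA}
\E_gA_N(\psi)=\iint_{J^2}\partial_x\partial_t\D\psi(x,t)\,\big[h_g(x)h_g(t)+K_g(x,t)\big]\dd x\dd t .
\end{equation}
Here $h_g=h_0+u_N$, and $\|h_0\|_\infty=o(N)$ by \eqref{eq:lln}. Together with \eqref{eq:K}, this gives $\E_gA_N(\psi)-\E_0A_N(\psi)=o(N)$. Subtracting from \eqref{eq:tilted} the same equation for $g=0$, we obtain
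\[
\int u_N\,(\Xi\psi)'\longrightarrow-\frac1\beta\int\psi g'\rho=\frac1\beta\int\widetilde g\,(\Xi\psi)',
\]
where the equality comes from \eqref{eq:cheb}. Every weak-$*$ limit point of $(u_N)$ in $L^\infty$ vanishes outside $[-1,1]$, by Lemma \ref{lem:out}. Lemma \ref{lem:unique} then shows that $u_N\to\widetilde g/\beta$ weakly-$*$.

Applying this to $sg$, we get $\frac{\mathrm d}{\mathrm ds}\Lambda_N(sg)\to\frac s\beta\int g'\widetilde g=s\sigma^2(g)$, boundedly for $s\in[0,1]$. Integrating in $s$ proves \eqref{eq:laplace} for $g$.

\textbf{Admissible functions.} The first derivative of $\Lambda_N$ vanishes at $0$, and its second derivative is a covariance for a weight supported in $J$. Hence
\[
|\Lambda_N(f)-\Lambda_N(g)|\le\|f-g\|_*\max(\|f\|_*,\|g\|_*).
\]
Take $g=f_n$ from Corollary \ref{cor:bmo}. The first step shows that $\sigma\le\|\cdot\|_*$ on polynomials. By Fatou's lemma, $\sigma(f-f_n)\le\|f-f_n\|_*\to0$. So \eqref{eq:laplace} holds for $f$.\qed

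\section{The mean and the local law}\label{sec:mean}

From now on $V$ is the Freud potential, and $\Omega=(-1,0)\cup(0,1)$. The main step of this section is the following bound.

\begin{proposition}\label{prop:h}
For all $p,\beta>0$, we have $\sup_N\|h\|_\infty<\infty$.
\end{proposition}

Set $B\coloneqq1\vee\|h\|_\infty$. By Lemma \ref{lem:out}, $h-h_0\to0$ in $L^1\cap L^\infty$. So \eqref{eq:tilted} and \eqref{eq:EA} give, for $\psi\in\cC_c^\infty(\Omega)$,
\begin{equation}\label{eq:weakh}
\int h\,(\Xi\psi)'=\Big(\frac12-\frac1\beta\Big)\int\psi'\rho+o(1)+O(B^2/N).
\end{equation}
The function $h$ is odd and continuous, and it tends to $0$ at infinity. We also write $h$ for its harmonic extension to $\HH$. Let
\[
M(z)\coloneqq N(s_N(z)-s_V(z)),\qquad m(z)\coloneqq\E M(z)=-\int\frac{h(t)}{(t-z)^2}\dd t .
\]
Then
\begin{equation}\label{eq:m}
\pi\,\partial_xh=-\im m,\qquad\pi\,\partial_yh=-\re m,\qquad|m|\le CB/y,\qquad|m'|\le CB/y^2 .
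\end{equation}

\subsection{The equation for the Stieltjes transform}

Let $\gamma\coloneqq\frac2\beta-1$. For $\re z>0$, define
\[
\phi_z(\lambda)\coloneqq pc_p\frac{|\lambda|^p-z^p}{\lambda^2-z^2},\qquad\Theta(z)\coloneqq\E L_N(\phi_z)=\int\phi_z'h .
\]
The function $\Theta$ is holomorphic, and it is real on $(0,\infty)$. We work in the triangle $\cT\coloneqq\{0<x\le1,\ 0<y\le\theta_0x\}$, where $\theta_0>0$ is small and depends only on $p$. Part (iii) below is the stability argument of \cite{BMP}, also used in \cite{DMP}.

\begin{lemma}\label{lem:eq}
The following statements hold for $z\in\cT$.
\begin{enumerate}
\item $m\,(2rb+m/N)=-\Theta-\gamma s_V'-R$, where $|R|\le CB/(Ny^2)$.
\item $|\Theta|\le CBr(x)/x$ and $|\im(z^2\Theta)|\le CByr(x)$.
\item $|2rb+m/N|\ge c\max(r(x)|b|,|m|/N)$ and $\im s_V\le Cr(x)|b|$.
\item $\displaystyle\Big|m+\frac\gamma{4(z-1)}\Big|\le\frac C{|b|}\Big(\frac{|\Theta|}{r(x)}+\frac1x+\frac B{Nr(x)y^2}\Big)$.
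\end{enumerate}
\end{lemma}

\begin{proof}
Part (i). Apply \eqref{eq:ibp} with $\psi(\lambda)=1/(\lambda-z)$ and $G=1$. This is allowed for all $p>0$, because the density of $\P$ is absolutely continuous in each variable, with integrable derivative. Since $\E\mu_N$ is symmetric,
\[
\E\int\frac{V'(\lambda)}{\lambda-z}\dd\mu_N=\E\int\frac{\lambda V'(\lambda)}{\lambda^2-z^2}\dd\mu_N=V'(z)\E s_N+\E\mu_N(\phi_z).
\]
We obtain $\E[s_N^2]+\frac\gamma N\E s_N'+V'\E s_N+\E\mu_N(\phi_z)=0$. Letting $N\to\infty$ gives $s_V^2+V's_V+\mu_V(\phi_z)=0$. Subtracting and using \eqref{eq:sV}, we get the equation with $NR=\E[(M-m)^2]+\gamma m'$. The real and imaginary parts of $y/(\lambda-z)$ belong to $\cA_z$, so \eqref{eq:cov} and \eqref{eq:m} give the bound on $R$.

Part (ii). Let $a\coloneqq p\wedge1$. For $\lambda>0$ and $|\arg z|\le\pi/4$, we have
\[
|\phi_z'(\lambda)|\le C\lambda^{a-1}(\lambda+|z|)^{p-2-a}.
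\]
By homogeneity it is enough to check this for $|z|=1$, where the singularity at $\lambda=z$ is removable. If also $|z|\le2$, the integral of this bound over $(0,2)$ is at most $C(|z|^{p-2}+|z|^{-1})\le Cr(|z|)/|z|$. The contribution of $|\lambda|>2$ to $\Theta$ is $o(1)$, by Lemma \ref{lem:out}. So $|\Theta(z)|\le CBr(|z|)/|z|$ in this sector. Cauchy's estimate gives $|(z^2\Theta)'|\le CBr(x)$ on $\cT$, and $z^2\Theta$ is real when $y=0$.

Part (iii). On $\cT$ we have $\arg b\in[\frac\pi4,\frac\pi2]$, $|b|^2\ge y$ and $y/x\le C\sqrt{\theta_0}\,|b|$. By \eqref{eq:rsector}, $\im(rb)\ge cr(x)|b|$, whereas
\[
|\im V'(z)|\le Cx^{p-2}y\le C\sqrt{\theta_0}\,r(x)|b|.
\]
With \eqref{eq:sV}, this bounds $\im s_V$. Next, $2rb+m/N=\E s_N+rb+V'/2$ and $\im s_N>0$. So $|2rb+m/N|\ge cr(x)|b|$ if $\theta_0$ is small. The lower bound by $c|m|/N$ follows from the triangle inequality.

Part (iv). Differentiating \eqref{eq:sV} gives
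\begin{equation}\label{eq:sprime}
\frac{s_V'}{2rb}=\frac1{4(z-1)}+O\Big(\frac1{x|b|}\Big)=O\Big(\frac1y\Big).
\end{equation}
By (i),
\[
\Big(m+\frac{\gamma s_V'}{2rb}\Big)\Big(2rb+\frac mN\Big)=-\Theta-R+\frac{\gamma s_V'}{2rb}\,\frac mN=-\Theta+O\Big(\frac B{Ny^2}\Big).
\]
We conclude with (iii) and \eqref{eq:sprime}.
\end{proof}

Let $n(z)\coloneqq Nyr(x)|b(z)|$. It measures the number of particles within distance $y$ of $x$.

\begin{lemma}\label{lem:vertical}
Let $z_0=x+\ii y_0\in\cT$ satisfy $n(z_0)\ge\sqrt B$. Then
\[
|h(x)-h(z_0)|\le C(\sqrt B+\kappa),\qquad\kappa\coloneqq\sup_{0<y\le y_0}\frac{|\Theta(x+\ii y)|}{r(x)}\cdot\int_0^{y_0}\frac{\dd y}{|b(x+\ii y)|}.
\]
\end{lemma}

\begin{proof}
The function $y\mapsto|b(x+\ii y)|$ is increasing. Choose $\eta\le y_0$ such that $z_1\coloneqq x+\ii\eta$ satisfies $n(z_1)=\sqrt B$. We have
\[
\int_0^\infty\Big|\re\frac1{z-1}\Big|\dd y\le\frac\pi2,\qquad\int_0^{y_0}\frac{\dd y}{x|b|}\le C,\qquad\int_\eta^{y_0}\frac{B\dd y}{y\,n(z)}\le\sqrt B .
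\]
By \eqref{eq:m} and Lemma \ref{lem:eq}(iv), it follows that $|h(z_1)-h(z_0)|\le C(\sqrt B+\kappa)$. The same lemma gives $\eta|m(z_1)|\le C(\sqrt B+\kappa)$.

With $u=(\lambda-x)/\eta$, we have
\[
\pi\big(h(x)-h(z_1)\big)-\eta\re m(z_1)=\E L_N\Big(\arctan\frac1u-\frac u{1+u^2}\Big).
\]
This test function is bounded in modulus by $C/(1+u^2)$. The right-hand side is therefore at most $CN\eta\im(\E s_N+s_V)(z_1)$ in modulus. By Lemma \ref{lem:eq}(iii), this is at most $C\eta|m(z_1)|+Cn(z_1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:h}}

Suppose that $B\to\infty$ along a subsequence, to which we restrict ourselves.

\textbf{Away from the origin.} Divide \eqref{eq:weakh} by $B$, and recall that $B=o(N)$. Lemmas \ref{lem:out} and \ref{lem:unique} show that $h/B\to0$ weakly-$*$. Hence $\Theta/B\to0$ pointwise in the sector of the proof of Lemma \ref{lem:eq}(ii), and locally uniformly by Montel's theorem. Also, $h/B\to0$ locally uniformly in $\HH$. We apply Lemma \ref{lem:vertical} with $y_0=\theta_0x$, and use $0\le h(x)\le h(1)$ for $x\ge1$. This gives
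\begin{equation}\label{eq:away}
\sup_{x\in\R,\,|x|\ge\delta}|h(x)|=o(B)\qquad\text{for every }\delta>0 .
\end{equation}

\textbf{Very close to the origin.} Let $\nu(x)\coloneqq Nxr(x)$. We have $\nu(0+)=0$ and $\nu(\frac12)\ge cN$. So there is a largest $x_N\in(0,\frac12)$ with $\nu(x_N)=B^{3/4}$, and $\nu\ge cB^{3/4}$ on $[x_N/2,\frac12]$. By \eqref{eq:sprime},
\begin{equation}\label{eq:sprime2}
|s_V'(z)|\le Cr(x)/x\qquad\text{for }z\in\cT\text{ with }x\le\tfrac12 .
\end{equation}
At $z=x_N(1+\ii\theta_0)$, parts (i)--(iii) of Lemma \ref{lem:eq} thus give $(x_N|m|)^2\le CB(\nu(x_N)+1)\le CB^{7/4}$. Since $h(0)=0$, it follows that
\begin{equation}\label{eq:near}
\sup_{[-x_N,x_N]}|h|\le N(\E\mu_N+\mu_V)([-x_N,x_N])\le CNx_N\im(\E s_N+s_V)(z)\le CB^{7/8}.
\end{equation}

\textbf{The maximum in a wedge.} By \eqref{eq:away} and \eqref{eq:near}, for large $N$ there is $x^*\in[x_N,\frac12]$ with $|h(x^*)|=B$. Fix a small $\varepsilon\in(0,\theta_0)$. The constants below do not depend on $\varepsilon$. For large $N$ we have $n(x^*(1+\ii\varepsilon))\ge c\varepsilon B^{3/4}\ge\sqrt B$. Lemmas \ref{lem:vertical} and \ref{lem:eq}(ii) then give
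\[
|h(x^*(1+\ii\varepsilon))|\ge B-C\sqrt B-C\varepsilon B\ge B/2 .
\]
Consider the wedge $\{x\ge0,\ y\ge\varepsilon x\}$. The function $h$ vanishes on the imaginary axis and at infinity. So $|h|$ attains its maximum $B'\ge B/2$ over the wedge at some point $z=x(1+\ii\varepsilon)$.

By \eqref{eq:away} and Poisson's formula, $x\le\frac12$ for large $N$. If $x\le x_N/2$, then \eqref{eq:near} and Poisson's formula give $|h(z)|\le CB^{7/8}+C\varepsilon B<B/2$, which is impossible. Hence $\nu(x)\ge cB^{3/4}$.

The radial derivative of $h$ vanishes at $z$. By \eqref{eq:m}, this says that $zm(z)$ is real. The maximum principle also gives, for $z'$ in the wedge,
\[
|h(z')|\le B'\,\frac{\pi/2-\arg z'}{\pi/2-\arg z},
\]
with equality at $z'=z$. So the angular derivative of $h$ at $z$ has modulus at least $2B'/\pi$. In other words, $|zm(z)|\ge2B'\ge B$.

Multiply the equation of Lemma \ref{lem:eq}(i) by $z^2$ and take imaginary parts. The nonlinear term $(zm)^2/N$ is real, so
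\[
2zm\,\im(zrb)=-\im(z^2\Theta)-\im\big(z^2(\gamma s_V'+R)\big).
\]
We have $\im(zrb)\ge cxr(x)$ by \eqref{eq:rsector}. Dividing by $Bxr(x)$, and using Lemma \ref{lem:eq}(ii) and \eqref{eq:sprime2}, we find
\[
c\le C\varepsilon+\frac CB+\frac C{\varepsilon^2\nu(x)}.
\]
This fails for $\varepsilon$ small and $N$ large, and the proposition follows.\qed

\subsection{Proof of Theorems \ref{thm:clt} and \ref{thm:ll}}

By Proposition \ref{prop:h} and \eqref{eq:m}, $|m(z)|\le C/y$ on $\HH$. By \eqref{eq:cov}, the real and imaginary parts of $y(M-m)$ are uniformly sub-Gaussian. This proves Theorem \ref{thm:ll}.

Let $h_\infty$ be a weak-$*$ limit point of $h$. It is bounded, odd, and supported in $[-1,1]$. By \eqref{eq:weakh}, for $\psi\in\cC_c^\infty(\Omega)$,
\[
-\int(\psi\rho)'\,\cH h_\infty=\Big(\frac12-\frac1\beta\Big)\int\psi'\rho=\Big(\frac12-\frac1\beta\Big)\int(\psi\rho)'\log\rho .
\]
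So $\cH h_\infty+(\frac12-\frac1\beta)\log\rho$ is constant on $(-1,0)$ and on $(0,1)$. This function is even, so the two constants agree. Expanding $h_\infty(\cos\theta)$ in a sine series and using \eqref{eq:cheb}, we get $h_\infty=(\frac12-\frac1\beta)\widetilde{\log\rho}$. Taking any $\beta\ne2$ shows that $\widetilde{\log\rho}$ is bounded.

The whole sequence $h$ therefore converges weakly-$*$. For admissible $f$, Lemma \ref{lem:out} gives $\E L_N(f)=\int_Jf'h+o(1)\to m_V(f)$. Together with Theorem \ref{thm:general}, this proves Theorem \ref{thm:clt}.\qed

\section{Test functions in \texorpdfstring{$H^{1/2}$}{H1/2}}\label{sec:half}

In this section $\beta\le2$. Write $[f]^2\coloneqq\iint_{\R^2}(\D f)^2$. We recall that $[f]^2$ is $2\pi$ times the Dirichlet energy of the harmonic extension of $f$, and that
\begin{equation}\label{eq:Hhalf}
[\cH\varphi]=\pi[\varphi],\qquad\int\varphi\,(\cH\varphi)'=-\tfrac12[\varphi]^2,\qquad\Big|\int\varphi f'\Big|\le C[\varphi][f].
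\end{equation}
If $g$ vanishes on $[-1,1]$ or on its complement, integrating one variable over that set gives
\begin{equation}\label{eq:hardy}
\int\frac{g(x)^2}{|1-x^2|}\dd x\le[g]^2 .
\end{equation}

\begin{proposition}\label{prop:half}
There is $C$ such that $\Var S(f)\le C[f]^2$ for all large $N$ and all $f\in H^{1/2}(\R)$.
\end{proposition}

Theorem \ref{thm:half} follows from this and Theorem \ref{thm:general}. Indeed, $\cC_c^\infty(\R)$ is dense in $H^{1/2}(\R)$, and the inequality $\sigma(f)\le C[f]$ passes from $\cC_c^\infty(\R)$ to $H^{1/2}(\R)$ by Fatou's lemma.

\subsection{The Efron--Stein inequality}

We give a direct proof of the continuous version of the spectral gap of \cite{ALOV}. It uses the familiar method of squaring the generator, see e.g.\ \cite{BCDP}.

\begin{lemma}\label{lem:es}
Let $G\in L^2(\P)$ be real and symmetric. For each $i$, let $G_i$ be a function that does not depend on $\lambda_i$. Then $\Var G\le\sum_i\E[(G-G_i)^2]$. In particular, $\Var S(g)\le\int g^2\varrho_N$, where $\varrho_N$ is the one-point density of $\P$.
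\end{lemma}

\begin{proof}
Consider the orthogonal projections $\Pi_iG\coloneqq G-\E[G\mid\lambda_j,\,j\ne i]$. We claim that $\E[\Pi_1G\,\Pi_2G]\ge0$.

Condition on $\lambda_3,\dots,\lambda_N$. The pair $(\lambda_1,\lambda_2)$ then has density $|\lambda_1-\lambda_2|^\beta w(\lambda_1)w(\lambda_2)$ for some weight $w$, and we may assume that $G$ is centered under this law. Let $g(\lambda_1)\coloneqq\E[G\mid\lambda_1]$. Expanding both sides shows that
\[
\E[\Pi_1G\,\Pi_2G]=\E\big[(G-g(\lambda_1)-g(\lambda_2))^2\big]-\E[g(\lambda_1)g(\lambda_2)].
\]
Choose $a\in\R$ with $\int(g-a)w=0$. The kernel $|s-t|^\beta$ is conditionally negative definite for $\beta\le2$. Therefore
\[
0\ge\E[(g(\lambda_1)-a)(g(\lambda_2)-a)]=\E[g(\lambda_1)g(\lambda_2)]+a^2,
\]
and the claim follows.

Thus $\mathcal L\coloneqq\sum_i\Pi_i$ satisfies $\mathcal L^2\ge\mathcal L$ on symmetric functions, so it has no spectrum in $(0,1)$ there. Its kernel consists of the constants. Hence $\Var G\le\sum_i\E[(\Pi_iG)^2]\le\sum_i\E[(G-G_i)^2]$.
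\end{proof}

\subsection{The microscopic scale}

Choose $\ell_0\in(0,1)$ with $N\ell_0r(\ell_0)=1$, and set $\ell_1\coloneqq N^{-2/3}$. The microscopic scale $\ell$ is defined by
\[
\frac1{\ell(x)}\coloneqq N\,r\Big(\sqrt{x^2+\ell_0^2}\Big)\big((x^2-1)^2+\ell_1^2\big)^{1/4}\quad\text{for }|x|\le2,\qquad\ell(x)\coloneqq\ell(2)\quad\text{otherwise}.
\]
Let $\varpi$ be the function obtained from $1/\ell$ by replacing $\ell_0$ with $0$. Then $N\rho\le\varpi$.

\begin{lemma}\label{lem:wegner}
We have $\varrho_N\le C/\ell$ on $\R$, and $\varrho_N(x)\le C/(x^2-1)$ for $|x|>1$.
\end{lemma}

\begin{proof}
For $|x|\ge2$, both bounds follow from Lemma \ref{lem:out}. Let $|x|\le2$ and $\ell=\ell(x)$. From \eqref{eq:r} we get
\[
N\ell\im s_V(x+\ii\ell)\le CN\ell\,r(|x|+\ell)(|x^2-1|+\ell)^{1/2}\le C.
\]
By Theorem \ref{thm:ll}, each exponential moment of $Y\coloneqq\sum_j\frac{\ell^2}{(\lambda_j-x)^2+\ell^2}$ is therefore bounded.

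Averages over $t\in[x-\ell,x+\ell]$ satisfy
\begin{align*}
\frac1{2\ell}\int\log|t-\lambda|\dd t&\ge\log|x-\lambda|-\frac{C\ell^2}{(\lambda-x)^2+\ell^2},\\
\frac N{2\ell}\int\big(V(t)-V(x)\big)\dd t&\le CN\ell^2(|x|+\ell)^{p-2}\le C .
\end{align*}
By Jensen's inequality, the density of $\P$ at $(x,\lambda_2,\dots,\lambda_N)$ is at most the average over $t$ of $Ce^{CY}$ times the density at $(t,\lambda_2,\dots,\lambda_N)$. The interval contains at most $2Y$ particles. Integrating, we get $\varrho_N(x)\le C\ell^{-1}\E[Ye^{CY}]\le C/\ell$.

This also gives the second bound when $|x|-1\le\ell_1$. Let now $x=1+\kappa$ with $\ell_1\le\kappa\le1$. For $|t|<1$, the first bound implies $\varrho_N(t)\le CN|t|^{-1}(x-t)^{1/2}$. The integrals of $\log\frac1{|t|}$ and $\log\frac{x-t}\kappa$ against $\omega_x$ are bounded, and $\Veff(x)\ge c\kappa^{3/2}$. So \eqref{eq:harm} gives $\varrho_N(x)\le CN\sqrt\kappa\,e^{-cN\kappa^{3/2}}\le C/\kappa$.
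\end{proof}

Up to the factor $N$, the weights $1/\ell$ and $\varpi$ behave near each of $0,\pm1$ like a power with exponent in $(-1,1)$ or like a logarithm, possibly truncated. So they and their inverses are Muckenhoupt $A_2$ weights, uniformly in $N$. For such weights $v$, the Hilbert transform and the Hardy--Littlewood maximal operator are uniformly bounded on $L^2(v)$ \cite[Chapter V]{Ste}. It follows that, for bounded $g$ with bounded support in $\HH$,
\begin{equation}\label{eq:cauchy}
\Big\|\int_\HH\frac{g(z)}{\cdot-z}\dd^2z\Big\|_{L^2(v)}\le C\Big\|\int_0^\infty|g(\cdot+\ii y)|\dd y\Big\|_{L^2(v)}.
\end{equation}
To see this, pair with $k\in L^2(1/v)$. The function $\int\frac{k(t)}{t-z}\dd t$ is the Poisson integral of $\cH k+\ii\pi k$, so it is dominated by the maximal function of $\cH k+\ii\pi k$ at $x$.

\subsection{Decomposition of the test function}

We begin the proof of Proposition \ref{prop:half}. For fixed $N$, the density $\varrho_N$ is bounded, so we may assume that $f\in\cC_c^\infty(\R)$ and $[f]=1$.

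\textbf{Reduction to a Hilbert transform.} Let $\varphi\coloneqq-\widetilde f$. By \eqref{eq:cheb} and \eqref{eq:Hhalf}, $[\varphi]^2=-2\int\varphi f'\le C[\varphi]$, so $[\varphi]\le C$. The function $f-f_0-\cH\varphi$ vanishes on $[-1,1]$ and has bounded seminorm. By Lemmas \ref{lem:es} and \ref{lem:wegner} and by \eqref{eq:hardy}, its linear statistic has bounded variance. It remains to bound $\Var S(\cH\varphi)$, for $\varphi$ supported in $[-1,1]$ with $[\varphi]\le C$.

Let $\Phi$ be the harmonic extension of $\varphi$, and set
\[
\mathsf e(z)\coloneqq\frac1y\Big(\int_{|z'-z|<3y/4}|\nabla\Phi(z')|^2\dd^2z'\Big)^{1/2}\le\frac Cy .
\]
For $j\ge1$, we have $|\nabla^j\Phi|\le C_jy^{1-j}\mathsf e(z)$ within distance $y/2$ of $z$. For any measurable $\eta\colon\R\to(0,\infty)$, Fubini's theorem and the Cauchy--Schwarz inequality give, with $C$ independent of $\eta$,
\begin{gather}
\int_\HH\mathsf e^2\dd^2z+\int_0^\infty t\,\mathsf e(\ii t)^2\dd t+\int\eta(x)\,\mathsf e(x+\ii\eta(x))^2\dd x\le C,\label{eq:energy}\\
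\int\frac{|\varphi(x)-\Phi(x+\ii\eta(x))|^2}{\eta(x)}\dd x\le\int_\HH|\partial_y\Phi|^2\dd^2z\le C.\label{eq:trace}
\end{gather}

\textbf{Normalization at the origin.} Let $\Lambda\coloneqq\log(1/\ell_0)$. We have $|\Phi(\ii)|\le C$ by \eqref{eq:hardy}, hence $|\Phi(\ii\ell_0)|\le C\sqrt\Lambda$ by \eqref{eq:energy}. Consider
\[
\varphi_*(x)\coloneqq\int_{\ell_0}^1\chi(x/t)\frac{\dd t}t,\qquad\cH\varphi_*(x)=\int_{\ell_0}^1\cH\chi(x/t)\frac{\dd t}t=\int_x^{x/\ell_0}\cH\chi(u)\frac{\dd u}u .
\]
The function $\cH\chi(\cdot/t)$ belongs to $C\cA_{\ii t}$. So $|\Cov(\cN(x),S(\cH\varphi_*))|\le C\Lambda$ by \eqref{eq:cov}. Since $\cH\chi$ is smooth, odd and $O(1/|u|)$ at infinity, $\cH\varphi_*$ has total variation at most $C$. It follows that $\Var S(\cH\varphi_*)\le C\Lambda$ and, by \eqref{eq:Hhalf}, that $[\varphi_*]^2\le C\Lambda$.

The harmonic extension of $\varphi_*$ is at least $c\Lambda$ at $\ii\ell_0$. Subtracting from $\varphi$ a multiple of $\varphi_*$ with coefficient $O(\Lambda^{-1/2})$, we may therefore assume that
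\begin{equation}\label{eq:norm}
\Phi(\ii\ell_0)=0,\qquad\text{and hence}\qquad|\Phi(\ii t)|\le C\log(4t/\ell_0)\quad\text{for }t\ge\ell_0/2 .
\end{equation}

\textbf{Three pieces.} For $|x|<1$, let
\[
\zeta(x)\coloneqq\Big(1-\chi\Big(\frac x{\ell_0}\Big)\Big)\Big(1-\chi\Big(\frac{1-x^2}{\ell_1}\Big)\Big),\qquad d(x)\coloneqq\ell(x)+|x|(1-x^2),
\]
and let $\zeta\coloneqq0$ elsewhere. On $\supp\zeta$, we have $\ell\asymp1/(N\rho)\asymp1/\varpi$, and $d$ is comparable to the distance to $\{0,\pm1\}$. There, the $j$-th derivatives of $\ell$ and $\zeta/(N\rho)$ are $O(\ell d^{-j})$, and $N|V''|\le C/(\ell d)$. With $\alpha\coloneqq\max(1-p,\frac12)<1$, the estimate \eqref{eq:r} also gives
\begin{equation}\label{eq:decay}
\ell(x)/|x|\le C(\ell_0/|x|)^{1-\alpha}\qquad\text{for }\ell_0/2\le|x|\le\tfrac12 .
\end{equation}
Set $\Phi_1(z)\coloneqq\chi(2x)\Phi(\ii|x|)$ and $\Phi_2\coloneqq\Phi-\Phi_1$. We write $\varphi=\varphi_1+\varphi_2+\varphi_3$, where
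\[
\varphi_k(x)\coloneqq\zeta(x)\Phi_k(x+\ii\ell(x))\quad(k=1,2),\qquad\varphi_3(x)\coloneqq\varphi(x)-\zeta(x)\Phi(x+\ii\ell(x)).
\]

We claim that $\int\varphi_3^2/\ell\le C$. Where $\zeta=1$, this is \eqref{eq:trace}. Where $\zeta\ne1$ near $\pm1$, we have $\ell\ge c(1-x^2)$ and we also use \eqref{eq:hardy}. For $|x|\le\ell_0$, we also use $|\Phi(x+\ii\ell(x))|\le C$, which follows from \eqref{eq:norm}. Hence, by Lemmas \ref{lem:es} and \ref{lem:wegner},
\[
\Var S(\cH\varphi_3)\le C\int(\cH\varphi_3)^2/\ell\le C\int\varphi_3^2/\ell\le C .
\]

The second piece satisfies the Hardy-type inequality
\begin{equation}\label{eq:hardy2}
\int_{\supp\zeta}\ \sup_{0<y\le d(x)}|\Phi_2(x+\ii y)|^2\,\frac{\dd x}{d(x)}\le C .
\end{equation}
As in \eqref{eq:trace}, it suffices to prove this with $y=d(x)$ in place of the supremum. For $|x|\ge\frac14$, it then follows from \eqref{eq:hardy} and \eqref{eq:trace}. For $|x|\le\frac14$, the points $x+\ii d(x)$ and $\ii|x|$ are at bounded hyperbolic distance. So $|\Phi_2(x+\ii d(x))|^2$ is at most $C$ times the energy of $\Phi$ in a hyperbolic ball of fixed radius around $\ii|x|$. Integrating against $\dd x/|x|$ gives \eqref{eq:hardy2}.

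\subsection{Bound on the anisotropy}

Fix $k\in\{1,2\}$ and let $\psi\coloneqq\varphi_k/(N\rho)\in\cC_c^\infty(\Omega)$. By \eqref{eq:loop},
\begin{equation}\label{eq:split}
\cS_\psi=\beta L_N(\cH\varphi_k)+\mathcal E,\qquad\mathcal E\coloneqq\frac\beta2A_N(\psi)+\Big(1-\frac\beta2\Big)S(\psi').
\end{equation}
Let $\cR\coloneqq\{x\in\supp\zeta,\ 0<y\le d(x)\}$. For $z\in\cR$, put $z^*\coloneqq x+\ii\max(y,\ell(x))$ and
\[
\mathsf q_k(z)\coloneqq1+\mathsf e(z^*)+\mathsf e(\ii|x|)+|\Phi_k(z^*)|/d(x).
\]
Set $\mathsf q_k\coloneqq0$ outside $\cR$. In integrals over $z$, the symbol $\ell$ stands for $\ell(x)$. We have
\begin{equation}\label{eq:q}
\int\mathsf q_2^2\dd^2z\le C,\qquad\int\mathsf q_1^2\,\min(1,\ell/y)^{1/2}\dd^2z\le C .
\end{equation}
The first three terms of $\mathsf q_k$ are controlled by \eqref{eq:energy}. The last one is controlled by \eqref{eq:hardy2} if $k=2$, and by \eqref{eq:norm} and \eqref{eq:decay} if $k=1$.

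\begin{lemma}\label{lem:rep}
We have $|\psi'(x)|\le C\ell(x)\mathsf q_k(x+\ii\ell(x))$. There is a function $a$ on $\HH$ such that
\[
\psi(\lambda)=\re\int_\HH\frac{a(z)}{\lambda-z}\dd^2z,\qquad|a(z)|\le C\ell\,\min(1,y/\ell)^2\,\mathsf q_k(z).
\]
\end{lemma}

\begin{proof}
Let $W(z)\coloneqq\zeta(x)\Phi_k(z)/(N\rho(x))$, so that $\psi(x)=W(x+\ii\ell(x))$. For $1\le j\le3$ and $\ell/2\le y\le d$, Leibniz's rule gives $|\nabla^jW|\le C\ell y^{1-j}\mathsf q_k$. Hence $|\psi^{(j)}(x)|\le C\ell^{2-j}\mathsf q_k(x+\ii\ell)$. Define
\[
\Psi(z)\coloneqq\chi(y/\ell)\Big(\psi(x)+\ii y\psi'(x)-\frac{y^2}2\psi''(x)-W(z)\Big)+\chi(y/d)W(z),\qquad\Psi(\bar z)\coloneqq\overline{\Psi(z)}.
\]
For $y\le\ell/2$, the terms with $W$ cancel and $\bar\partial\Psi=-y^2\psi'''/4$. For $\ell/2\le y\le\ell$, the large bracket is $O(\ell^2\mathsf q_k)$. So $a\coloneqq\frac2\pi\bar\partial\Psi$ satisfies the stated bound. The representation is the Cauchy--Pompeiu formula for the compactly supported $\cC^1$ extension $\Psi$ of $\psi$.
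\end{proof}

\begin{lemma}\label{lem:err}
For $k=1,2$, we have $\Var\mathcal E\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rep}, $A_N(\psi)=-\re\int aM^2\dd^2z$. Define
\[
\Gamma_j(\lambda)\coloneqq\int_\HH\frac{a(z)M(z)^j}{\lambda-z}\dd^2z,\qquad j=1,2 .
\]
Deleting the term of index $i$ from $M$ and from $S(\psi')$ changes $\mathcal E$ by at most $2|\Gamma_1(\lambda_i)|+|\psi'(\lambda_i)|$. By Lemmas \ref{lem:es} and \ref{lem:wegner},
\[
\Var\mathcal E\le C\,\E S(|\Gamma_1|^2)+C\int\psi'^2/\ell .
\]
The last integral is bounded, by Lemma \ref{lem:rep} and \eqref{eq:q}. For $z,z'\in\HH$,
\[
L_N\Big(\frac1{(\cdot-z)(\cdot-\bar z')}\Big)=\frac{M(z)-\overline{M(z')}}{z-\bar z'},\qquad\int_\R\frac{\dd t}{(t-z)(t-\bar z')}=\frac{2\pi\ii}{z-\bar z'} .
\]
These identities give
\[
S(|\Gamma_1|^2)=N\int|\Gamma_1|^2\rho+\frac1\pi\im\int_\R\Gamma_2\overline{\Gamma_1}\le2\|\Gamma_1\|_{L^2(\varpi)}^2+\|\Gamma_2\|_{L^2(1/\varpi)}^2 .
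\]
We now apply \eqref{eq:cauchy}, Minkowski's inequality, and the bound $\E|M|^4\le C/y^4$ from Theorem \ref{thm:ll}. Since $\varpi\asymp1/\ell$ on $\supp\zeta$, we get
\[
\E S(|\Gamma_1|^2)\le C\int\Big(\int_0^\infty\frac{|a|}y\Big(1+\frac\ell y\Big)\dd y\Big)^2\frac{\dd x}\ell\le C\int\Big(\int_0^\infty\mathsf q_k\min(1,\ell/y)\dd y\Big)^2\frac{\dd x}\ell .
\]
Finally, $\int_0^\infty\min(1,\ell/y)^{3/2}\dd y=3\ell$. So the right-hand side is bounded, by the Cauchy--Schwarz inequality and \eqref{eq:q}.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:half}}

It remains to bound $\Var S(\cH\varphi_k)$ for $k=1,2$.

\textbf{The piece $\varphi_1$.} This function is even. The cutoffs in its definition vary only where $\Phi(\ii|x|)$ is bounded. Hence $|\varphi_1^{(j)}(x)|\le C|x|^{-j}$ for $j=1,2,3$, and $\int_0^\infty t\varphi_1'(t)^2\dd t\le C$ by \eqref{eq:energy}. The radial extension $\varphi_1(|z|)$ thus has bounded Dirichlet energy, so $[\varphi_1]\le C$.

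Let $g\coloneqq\cH\varphi_1$ and $\xi(t)\coloneqq t\varphi_1'(t)$. For $x>0$,
\[
g'(x)=\frac2x\,\mathrm{p.v.}\!\int_0^\infty\frac{\xi(xu)}{u^2-1}\dd u .
\]
Since $\xi$, $t\xi'$ and $t^2\xi''$ are bounded, we get $|g'|\le C/|x|$ and $|g''|\le C/x^2$. By \eqref{eq:ibp} and \eqref{eq:Hhalf},
\[
\Cov(\cS_\psi,S(g))=-\E S(\psi g')=\tfrac12[\varphi_1]^2-\int h\,(\psi g')' .
\]
The function $(\psi g')'$ is supported in $\{\ell_0/2\le|x|\le\frac12\}$, where it is $O(\ell x^{-2}\log(4|x|/\ell_0))$. So this covariance is bounded, by \eqref{eq:decay} and Proposition \ref{prop:h}. Now \eqref{eq:split} and Lemma \ref{lem:err} give $\Var S(g)\le C+C(\Var S(g))^{1/2}$. Hence $\Var S(g)\le C$.

\textbf{The piece $\varphi_2$.} By \eqref{eq:split} and Lemma \ref{lem:err}, it suffices to bound $\E[\cS_\psi^2]$. Apply \eqref{eq:ibp} with $G=\cS_\psi$, and use $\E\cS_{\psi\psi'}=0$. This gives
\[
\E[\cS_\psi^2]=\E\Big[S(\psi'^2)+\frac\beta2\sum_{i\ne j}\D\psi(\lambda_i,\lambda_j)^2+\frac{\beta N}2S(\psi^2V'')\Big].
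\]
The expectation of the last term is at most $C\int\varphi_2^2/d\le C$, by Lemma \ref{lem:wegner} and \eqref{eq:hardy2}.

For the other two terms, split $a$ according to the sign of $x$. The two halves are treated in the same way, so assume that $a$ is supported in $\{x>0\}$. By Lemma \ref{lem:rep}, we must bound the expectation of
\[
\sum_{i,j}\Big|\int\frac{a(z)\dd^2z}{(\lambda_i-z)(\lambda_j-z)}\Big|^2=\iint a(z)\overline{a(z')}\Big(\frac{Ns_N(z)-N\overline{s_N(z')}}{z-\bar z'}\Big)^2\dd^2z\dd^2z' .
\]
The number $s_V(1)$ is real, and \eqref{eq:sV} gives $N|s_V(z)-s_V(1)|\le C/\ell$ on this half of $\cR$. By Theorem \ref{thm:ll}, $N^2\E|s_N(z)-s_V(1)|^2\le C/\min(y,\ell)^2$. The expectation is therefore at most
\begin{equation}\label{eq:last}
C\iint\mathsf q_2(z)\mathsf q_2(z')\Big(\frac{\ell(x)}{\ell(x')}+\frac{\ell(x')}{\ell(x)}\Big)\frac{\dd^2z\dd^2z'}{|z-\bar z'|^2}.
\end{equation}

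For $j\in\mathbb Z$, let $\cR_j$ be the part of $\cR$ where $2^j\le x/(1-x)<2^{j+1}$. Its area is at most $C4^{-|j|}$. On $\cR_j\times\cR_l$, the large bracket in \eqref{eq:last} is at most $C2^{\alpha|j-l|}$. The kernel $|z-\bar z'|^{-2}$ defines a bounded operator on $L^2(\HH)$, by Schur's test with the function $y^{-1/2}$. If $|j-l|\ge2$, then $2^{-|j|-|l|}|x-x'|^{-2}\le C2^{-|j-l|}$ on $\cR_j\times\cR_l$, so this block of the kernel has Hilbert--Schmidt norm at most $C2^{-|j-l|}$. Consequently \eqref{eq:last} is at most
\[
C\sum_{j,l}2^{-(1-\alpha)|j-l|}\,\|\mathsf q_2\|_{L^2(\cR_j)}\|\mathsf q_2\|_{L^2(\cR_l)}\le C\int\mathsf q_2^2\dd^2z\le C,
\]
by \eqref{eq:q}. This proves Proposition \ref{prop:half}, and with it Theorem \ref{thm:half}.\qed

\begin{thebibliography}{BCDP06}
\small
\bibitem[AGZ10]{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
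\bibitem[AHMP24]{AHMP} J. Angst, R. Herry, D. Malicet and G. Poly. Sharp total variation rates of convergence for fluctuations of linear statistics of $\beta$-ensembles. arXiv:2403.17211.
\bibitem[ALOV24]{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Ann. of Math.} 199, 2024.
\bibitem[BCDP06]{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.
\bibitem[BD17]{BD} J. Breuer and M. Duits. Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients. \emph{J. Amer. Math. Soc.} 30, 2017.
\bibitem[BG13]{BG} G. Borot and A. Guionnet. Asymptotic expansion of $\beta$ matrix models in the one-cut regime. \emph{Comm. Math. Phys.} 317, 2013.
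\bibitem[BGG26]{BGG} G. Borot, V. Gorin and A. Guionnet. Macroscopic asymptotics in discrete beta-ensembles and random tilings. arXiv:2601.16377.
\bibitem[BH20]{BH} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.
\bibitem[BLS18]{BLS} F. Bekerman, T. Lebl\'e and S. Serfaty. CLT for fluctuations of $\beta$-ensembles with general potential. \emph{Electron. J. Probab.} 23, 2018.
\bibitem[BMP22]{BMP} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390, 2022.
\bibitem[CKM23]{CKM} T. Claeys, I. Krasovsky and O. Minakov. Weak and strong confinement in the Freud random matrix ensemble and gap probabilities. \emph{Comm. Math. Phys.} 402, 2023.
\bibitem[DFGZ23]{DFGZ} B. Dadoun, M. Fradelizi, O. Gu\'edon and P.-A. Zitt. Asymptotics of the inertia moments and the variance conjecture in Schatten balls. \emph{J. Funct. Anal.} 284, 2023.
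\bibitem[DMP25]{DMP} C. Dworaczek Guera, R. Memin and M. Pain. CLT for $\beta$-ensembles with Freud weights, application to the KLS conjecture in Schatten balls. arXiv:2511.05386.
\bibitem[Gap26]{Gap} \emph{Large-gap asymptotics for $\beta$-ensembles}. Preprint, arXiv:2612.43767.
\bibitem[Gor25]{Gor} S. M. Gorbunov. Gessel-type expansion for the circular $\beta$-ensemble and central limit theorem for the sine-$\beta$ process for $\beta\le2$. arXiv:2510.15172.
\bibitem[Joh98]{Joh} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 1998.
\bibitem[KR80]{KR} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. \emph{J. Multivariate Anal.} 10, 1980.
\bibitem[Lam21]{Lam} G. Lambert. Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications. \emph{Electron. J. Probab.} 26, 2021.
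\bibitem[LLW19]{LLW} G. Lambert, M. Ledoux and C. Webb. Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} 47, 2019.
\bibitem[LMS88]{LMS} D. S. Lubinsky, H. N. Mhaskar and E. B. Saff. A proof of Freud's conjecture for exponential weights. \emph{Constr. Approx.} 4, 1988.
\bibitem[LS22]{LS} B. Landon and P. Sosoe. Almost-optimal bulk regularity conditions in the CLT for Wigner matrices. arXiv:2204.03419.
\bibitem[Ran95]{Ran} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem[ST97]{ST} E. B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem[Ste93]{Ste} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem[Zha26]{Zha} A. Zhang. Almost-optimal CLT for G$\beta$E via Lorentzian polynomials. arXiv:2610.24211.
\end{thebibliography}

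\end{document}
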